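# Random polytopes need not have a sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle the threshold problem for the expected measure of random polytopes with log-concave vertices. A sharp threshold can fail, even for permutation-invariant unconditional convex bodies within a factor $1-1/n$ of the cube. We also determine how wide the transition can be. For every log-concave measure on $\mathbb R^n$, the Cramér transform has standard deviation at most $8n$. Its tail beyond the median is at most $Ce^{-2a/(n+1)}$, with $C$ absolute and the exponent optimal. In particular, a sharp threshold can fail only when the number of points is exponential in $n$.

## 1. Introduction

Throughout, $n\ge2$, $\mu$ is a log-concave probability measure on $\mathbb R^n$ with a density, and $c,C,C_0,\dots$ are positive absolute constants. Let $P_N$ be the convex hull of $N$ independent points with law $\mu$. Put
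$$M_\mu(N)=\mathbb E\,\mu(P_N),\qquad N_\mu(\delta)=\min\{N:M_\mu(N)\ge\delta\}.$$
For a convex body we use its uniform probability measure. A sequence $(\mu_n)$, with $\mu_n$ on $\mathbb R^n$, has a *sharp threshold* if
$$\frac{\log N_{\mu_n}(1-\delta)}{\log N_{\mu_n}(\delta)}\longrightarrow1\qquad\text{for every }\delta\in(0,1/2).$$

The transition is governed by the Cramér transform and by Tukey's half-space depth:
$$\Lambda_\mu^*(x)=\sup_\xi\Big\{\langle\xi,x\rangle-\log\int e^{\langle\xi,y\rangle}d\mu(y)\Big\},\qquad q_\mu(x)=\inf_{H\ni x}\mu(H),$$
where $H$ runs over closed half-spaces.

### The problem and previous results

Dyer, Füredi and McDiarmid [DFM] proved that the cube has a sharp threshold. Brazitikos, Giannopoulos and Pafis [BGP1] studied the question for arbitrary log-concave measures. By their work and that of Brazitikos and Chasapis [BC], a sharp threshold holds whenever
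$$\beta(\mu)=\operatorname{Var}_\mu(\Lambda^*_\mu)\big/(\mathbb E_\mu\Lambda^*_\mu)^2$$
tends to zero. The problem of estimating $\beta_n=\sup_\mu\beta(\mu)$ was left open in [BGP1]. The hope that $\beta_n\to0$ is expressed there and in [GT].

The best general results I know are the following.

* Giannopoulos and Tziotziou [GT] proved that $\|\Lambda_\mu^*\|_{L^2(\mu)}\le Cn\log n$, and that $\exp(Cn\log n)$ points always capture almost all the measure. Pafis [P1] proved $\|\Lambda_\mu^*\|_{L^p(\mu)}\le Cn(\log n+p)$. For general log-concave measures these results bound the variance by $Cn^2\log^2n$.
* For $s$-concave measures with $s>0$, Pafis [P1] proved $\operatorname{Var}_\mu(\log q_\mu)\le\pi^2/(6s^2)$. He deduced a sharp threshold for convex bodies with $\mathbb E\Lambda^*/n\to\infty$. This variance bound degenerates in the log-concave limit $s\to0$.
* Pafis [P2, P3] and Giannopoulos and Pafis [GP] obtained the decay exponent $2/(n+1)$ for $\mu(q_\mu\le t)$ as $t\to0$, and for $1-M_\mu(N)$ as $N\to\infty$. Their constants depend on $n$.

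Atomic measures are treated in [BP]. To my knowledge, no sequence of convex bodies or log-concave densities without a sharp threshold was known.

### New results

Write $|\cdot|$ for the Euclidean norm and $Q_n=[-1,1]^n$. Define
$$K_n=\Big\{(x,y)\in Q_{n-1}\times\mathbb R:\ |y|+\frac{9|x|^2}{n-1}\le4\Big\},\qquad L_n=\Big\{z\in\mathbb R^n:\ \|z\|_\infty+\frac{|z|^2}{n^2}\le1\Big\}.$$
Both are unconditional convex bodies, and $L_n$ is also invariant under permutations of coordinates. Both are close to the cube:
$$\frac{\operatorname{vol}(K_n\triangle Q_n)}{\operatorname{vol}(Q_n)}\le\frac C{\sqrt n},\qquad \Big(1-\frac1n\Big)Q_n\subset L_n\subset Q_n.\tag{1}$$

**Theorem 1.** *Neither $(K_n)$ nor $(L_n)$ has a sharp threshold. More precisely, for every $\delta\in(0,1)$,*
$$\frac{\log N_{K_n}(\delta)}n\to\Phi\Big(\frac{1-\delta}9\Big),\qquad \frac{\log N_{L_n}(\delta)}n\to\Phi\Big(\log\frac1\delta\Big).$$
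*Here $\Phi:(0,\infty)\to(0,\infty)$ is the continuous non-increasing function defined in (9). It is strictly decreasing on $(0,1/9]$, and $\Phi(s)\ge\frac12\log\frac2{\pi es}$.*

Thus $C^n$ points capture half the volume of these bodies, but there is no constant $A$ for which $A^n$ points capture a proportion $1-o(1)$.

**Theorem 2.** *Every log-concave $\mu$ on $\mathbb R^n$ satisfies*
$$\operatorname{Var}_\mu(\log q_\mu)\le25n^2,\qquad\operatorname{Var}_\mu(\Lambda^*_\mu)\le64n^2.$$
*Every log-concave sequence with $\mathbb E_{\mu_n}\Lambda^*_{\mu_n}/n\to\infty$ has a sharp threshold. Moreover, $c\le\beta_n\le C$ for all large $n$.*

**Theorem 3.** *Let $\mu$ be log-concave on $\mathbb R^n$, and suppose that $p=\mu(\Lambda_\mu^*\le t)>0$. Then for all $a\in\mathbb R$,*
$$\mu(\Lambda_\mu^*>t+a)\le\mu(q_\mu<e^{-t-a})\le C\log(e/p)\,e^{-2a/(n+1)}.$$

**Corollary 4.** *Every log-concave $\mu$ on $\mathbb R^n$ satisfies*
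$$\frac{N_\mu(1-\delta)}{N_\mu(\delta)}\le\Big(\frac C\delta\log\frac1\delta\Big)^{(n+1)/2}\quad\text{for }e^{-n}\le\delta\le\tfrac14,$$
$$1-M_\mu(N)\le Cn\,N^{-2/(n+1)}\quad\text{for }N\ge1.$$

Both bounds are optimal up to the value of $C$. Indeed, for the Euclidean ball and fixed $x>0$, Bonnet, Kabluchko and Turchi [BKT] proved that $M(N)\to e^{-x}$ when $N=(n/(2x+o(1)))^{n/2}$. The second bound replaces the $\exp(Cn\log n)$ of [GT] by the optimal $\exp((\frac12+o(1))n\log n)$.

### Method

One of our tools comes from the work of Fradelizi, Guédon and Pajor [FGP] on thin shells for convex measures. They apply the concavity of a measure to Minkowski combinations of level sets. This shows that Beta-normalised moments are log-concave in the exponent, which leads to concentration. They also show that concentration fails when a single scalar variable does not average out [FGP, Proposition 5].

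Theorem 2 applies their moment inequality to a concave function in one more dimension. Theorem 3 combines the Prékopa–Leindler inequality with a Jacobian estimate. In Theorem 1, thin-shell concentration of $|x|^2$ hides the curvature of a facet from the volume, but not from the depth. The distance to that facet is a scalar that does not average out, as in their example.

## 2. Preliminaries

Write $F=\Lambda_\mu^*$ and $\omega=-\log q_\mu$. Markov's inequality gives $0\le F\le\omega$. We use Grünbaum's inequality: a closed half-space containing the barycentre of a log-concave probability measure has measure at least $1/e$. The letter $\mathcal E$ denotes a standard exponential variable independent of everything else.

### Depth and convex hulls

Clearly $\mathbb P(x\in P_N)\le Nq_\mu(x)$. Hayakawa, Lyons and Oberhauser [HLO] proved that the least $k$ with $\mathbb P(x\in P_k)\ge\frac12$ satisfies $k\le(3n+1)/q_\mu(x)$. Splitting the sample into blocks of size $k$ gives
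$$\mathbb P(x\notin P_N)\le2^{-\lfloor N/k\rfloor}\le k/N\le4ne^{\omega(x)}/N.\tag{2}$$
Hence, for every $b>0$,
$$\mu(\omega\le\log N-b)-4ne^{-b}\le M_\mu(N)\le\mu(\omega\le\log N+b)+e^{-b}.\tag{3}$$

### Exponential tilts

Let $\Omega$ be the interior of the support of $\mu$. Write the density as $f=e^{-V}$, with $V=+\infty$ off $\Omega$. The problem is affinely invariant, so except in Section 3 we rescale to have $\inf V=0$.

Let $\Lambda$ be the logarithmic Laplace transform of $\mu$. The following facts are standard; see [GP, Sections 2 and 4].

* The sublevel sets of $F$ are compact subsets of $\Omega$, and $F$ vanishes exactly at the barycentre.
* The map $\nabla F$ is a diffeomorphism from $\Omega$ onto the open convex set $\{\Lambda<\infty\}$, with inverse $\nabla\Lambda$.
* For $z\in\Omega$ and $\xi=\nabla F(z)$, the probability measure $\mu_\xi$ with density $\exp(F(z)+\langle\xi,y-z\rangle-V(y))$ has barycentre $z$ and covariance $(\nabla^2F(z))^{-1}$.

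We also recall a classical argument. Let $Y$ have a log-concave density $e^{-U}$ on $\mathbb R^n$. The variable $U(Y)-\inf U+\mathcal E$ has density proportional to $e^{-t}\operatorname{vol}\{U\le\inf U+t\}$ on $(0,\infty)$. By Brunn–Minkowski, $t^{-n}\operatorname{vol}\{U\le\inf U+t\}$ is non-increasing. So this variable is stochastically dominated by a Gamma variable of shape $n+1$.

For $X\sim\mu$ and $0\le\theta<1$, this gives
$$\mathbb EV(X)\le n,\qquad\|V(X)+\mathcal E\|_2\le n+\tfrac32,\qquad\mathbb Ee^{\theta V(X)}\le(1-\theta)^{-n}.\tag{4}$$
Together with Jensen's inequality it also gives Fradelizi's inequality [Fr], in the form
$$U(\mathbb EY)\le\mathbb EU(Y)\le\inf U+n.$$
Applying this to $\mu_\xi$, where $\xi=\nabla F(z)$, we obtain
$$\langle\xi,x-z\rangle\le n+V(x)-V(z)\quad(x\in\Omega),\qquad\int V\,d\mu_\xi\le V(z)+n.\tag{5}$$

The next lemma is a variant of the tilting estimates in [BGP1, P1, GP].

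**Lemma 5.** *For $x\in\Omega$,*
$$\omega(x)\le F(x)+\log\big(4e^4(V(x)+3n)\big)\le F(x)+\tfrac18V(x)+C_1n.\tag{6}$$

*Proof.* Let $H$ be a closed half-space with $x\in\partial H$, and put $b=V(x)+3n$. We show that $\mu(H)\ge e^{-F(x)}/(4e^4b)$. By Grünbaum's inequality we may assume that $H$ misses the barycentre.

Let $z$ minimise $F$ on $H$. Then $\xi=\nabla F(z)\neq0$ and $H=\{y:\langle\xi,y-z\rangle\ge0\}$. We have $F(z)\le F(x)$, and (5) gives $V(z)\le V(x)+n$.

Let $Y\sim\mu_\xi$ and $W=\langle\xi,Y-z\rangle$. The variable $W$ is centred and log-concave. By (5), $W\le n+V(Y)$, and so $\mathbb EW_+\le2n+V(z)\le b$.

Let $G$ be the distribution function of $W$. The inequalities of Grünbaum and Markov give $G(0)\ge1/e$ and $G(2eb)-G(0)\ge1/(2e)$. Since $\log G$ is concave and $G\le1$,
$$G(1)-G(0)\ge G(0)\log\frac{G(1)}{G(0)}\ge\frac{G(0)}{2eb}\log\frac{G(2eb)}{G(0)}\ge\frac1{4e^3b}.$$
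Therefore
$$\mu(H)=e^{-F(z)}\,\mathbb E\big[e^{-W}\mathbf 1_{W\ge0}\big]\ge e^{-F(x)}/(4e^4b).$$
The second inequality in (6) follows from $\log b\le\log8+b/8$. ∎

## 3. Proof of Theorem 1

Put $m=n-1$, and let $\sigma$ be the uniform probability measure on $[-1,1]$.

### 3.1. The function $\Phi$

For $x\in(-1,1)$ and $\lambda\ge0$, define
$$j(\lambda,x)=\max_{\xi\in\mathbb R}\Big\{-\log\int e^{\xi(u-x)-\lambda(u-x)^2}d\sigma(u)\Big\}.\tag{7}$$
The maximiser $\xi(\lambda,x)$ is unique, and it is smooth by the implicit function theorem. The function
$$p_{\lambda,x}(u)=\exp\big(j(\lambda,x)+\xi(\lambda,x)(u-x)-\lambda(u-x)^2\big)\tag{8}$$
is a log-concave probability density with respect to $\sigma$, with mean $x$. Let $v(\lambda,x)\in(0,1]$ be its variance.

Differentiating (7) gives $\partial_\lambda j=v$. The expression in braces is jointly concave in $(\xi,\lambda)$, so $j$ is concave in $\lambda$. The one-dimensional inequality $F\le\omega$ gives $0\le j(0,x)\le\log\frac2{1-|x|}$. Hence
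$$J(\lambda)=\int j(\lambda,x)\,d\sigma(x)$$
is finite, concave and $C^1$ on $[0,\infty)$. Its derivative is $\bar v(\lambda)=\int v(\lambda,x)\,d\sigma(x)>0$, and $J(0)>0$.

The Brascamp–Lieb variance inequality gives $\bar v(\lambda)\le1/(2\lambda)$. Thus $\bar v$ takes every value in $(0,\bar v(0)]$.

We claim that $\bar v(0)\ge1/9$. Let $x\ge0$ and let $U$ have density $p_{0,x}$. Then $1-U$ has a non-increasing density on $[0,\infty)$, so its law is a mixture of uniform laws on intervals $[0,r]$. It follows that $\mathbb E(1-U)^2\ge\frac43(1-x)^2$. By symmetry, $v(0,x)\ge(1-|x|)^2/3$ for all $x$. Integration proves the claim.

Define
$$\Phi(s)=\max_{\lambda\ge0}\{J(\lambda)-\lambda s\},\qquad s>0.\tag{9}$$
This function is finite, convex, continuous and non-increasing, and
$$\Phi(\bar v(\lambda))=J(\lambda)-\lambda\bar v(\lambda).$$
It equals $J(0)$ on $[\bar v(0),\infty)$. For $s<\bar v(0)$ every maximising $\lambda$ is positive, so $\Phi$ is strictly decreasing on $(0,\bar v(0)]$.

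Taking $\xi=0$ in (7) gives $J(\lambda)\ge\frac12\log(4\lambda/\pi)$. The choice $\lambda=1/(2s)$ then gives $\Phi(s)\ge\frac12\log\frac2{\pi es}$.

### 3.2. The slack

Let $h(x)=4-9|x|^2/m$. Under $\sigma^m$ it has mean $1$ and variance $O(1/m)$. The fibre of $K_n$ over $x$ has length $2h(x)_+$. This proves the first part of (1); the second part is immediate. We also get the following bounds.

* We have $2^n\le\operatorname{vol}(K_n)\le4\cdot2^n$. The first $m$ coordinates of a uniform point of $K_n$ have density at most $4$ with respect to $\sigma^m$.
* The uniform measure on $L_n$ has density at most $(1-1/n)^{-n}\le4$ with respect to $\sigma^n$.

Let $\mu_n$ be the uniform measure on either body. By (1), events whose $\sigma^n$-probability tends to $1$ also have $\mu_n$-probability tending to $1$.

Define the *slack* by
$$s(x,y)=\frac{4-|y|}9-\frac{|x|^2}m\ \text{ for }K_n,\qquad s(z)=n(1-\|z\|_\infty)-\frac{|z|^2}n\ \text{ for }L_n.$$
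Under $\mu_n$, the slack converges in law to a positive variable $S$.

For $K_n$, we have $|x|^2/m\to1/3$, so $S$ is uniform on $(0,1/9)$. For $L_n$, the slack converges under $\sigma^n$ to $\mathcal E-1/3$. Since $L_n=\{s\ge0\}$, conditioning shows that $S$ is standard exponential.

**Lemma 6.** *Fix $\lambda\ge0$ and $\varepsilon>0$. With $\mu_n$-probability tending to one, the point $z$ satisfies both of the following:*

(a) $F(z)/n\ge J(\lambda)-\lambda s(z)-\varepsilon$;

(b) *if $s(z)\ge\bar v(\lambda)+2\varepsilon$, then $\omega(z)/n\le\Phi(\bar v(\lambda))+\varepsilon$.*

*Proof.* It suffices to take $z$ uniform in $Q_n$. The functions $F$ and $\omega$ still refer to $\mu_n$.

(a) For $K_n$, write $z=(x,y)$ and assume by symmetry that $y\ge0$. Every $(u,w)\in K_n$ satisfies
$$\ell(u,w):=\frac m9(w-y)+2\langle x,u-x\rangle\le m\,s(z)-|u-x|^2.$$
The function $\lambda\ell(u,w)+\sum_i\xi(\lambda,x_i)(u_i-x_i)$ is affine and vanishes at $z$. By the definition of $F$, the $\mu_n$-integral of its exponential is at least $e^{-F(z)}$. The density bound above and (7) therefore give
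$$F(z)\ge\sum_{i=1}^mj(\lambda,x_i)-\lambda m\,s(z)-\log4.$$

For $L_n$, assume by symmetry that $z_k=\|z\|_\infty$. Every $u\in L_n$ satisfies
$$n^2(u_k-z_k)+2\langle z,u-z\rangle\le n\,s(z)-|u-z|^2.$$
The same argument gives
$$F(z)\ge\sum_{i=1}^nj(\lambda,z_i)-\lambda n\,s(z)-\log4.$$
In both cases, (a) follows from the law of large numbers.

(b) For $K_n$, write $z=(x,y)$. For $L_n$, apply a symmetry of the cube to write $z=r(x,1)$, where $r=\|z\|_\infty$. In both cases $x$ has law $\sigma^m$.

Given $z$, let $U$ have density $p_x(u)=\prod_ip_{\lambda,x_i}(u_i)$ with respect to $\sigma^m$. The pairs $(x_i,U_i)$ are independent and identically distributed. Therefore, in probability,
$$\frac{|U|^2-|x|^2}m\to\bar v(\lambda),\qquad\frac{\log p_x(U)}m\to J(\lambda)-\lambda\bar v(\lambda)=\Phi(\bar v(\lambda)).\tag{10}$$
Here $\log p_{\lambda,x_i}(U_i)$ is integrable. Indeed, its negative part has mean at most $1/e$, and by (8) its conditional mean is the integrable function $j(\lambda,x_i)-\lambda v(\lambda,x_i)$.

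Let $T\sim\sigma$ be independent of $(z,U)$, and put
$$Y=(U,\,y+\varepsilon T)\ \text{ for }K_n,\qquad Y=(rU,\,r+\varepsilon T/n)\ \text{ for }L_n.$$
Given $z$, the law $\nu_z$ of $Y$ is log-concave with barycentre $z$.

Let $\rho_z$ be the Lebesgue density of $\nu_z$ multiplied by the volume of the body. In the first case $\rho_z(Y)\le4p_x(U)/\varepsilon$. In the second case $\rho_z(Y)\le nr^{-m}p_x(U)/\varepsilon$, and $r^{-m}$ is bounded in probability.

By (10) and the definition of the slack, with probability tending to one,
$$s(Y)\ge s(z)-\bar v(\lambda)-2\varepsilon,\qquad\log\rho_z(Y)\le n\big(\Phi(\bar v(\lambda))+\varepsilon/2\big).$$
Let $G_z$ be the set of points in the support of $\nu_z$ that satisfy these two inequalities. By Markov's inequality, $\nu_z(G_z)\ge1-1/(2e)$ with probability tending to one.

Take such a $z$, and suppose that $s(z)\ge\bar v(\lambda)+2\varepsilon$. Then $G_z$ lies in the body. For every closed half-space $H\ni z$, Grünbaum's inequality gives $\nu_z(H\cap G_z)\ge1/(2e)$. Hence
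$$\mu_n(H)\ge\frac1{2e}\exp\big(-n(\Phi(\bar v(\lambda))+\varepsilon/2)\big).$$
This proves (b). ∎

### 3.3. Conclusion

Fix $s_0,\eta>0$. Apply (a) with a maximiser $\lambda_1$ in (9) at $s_0$. Apply (b) with a $\lambda_2$ such that $\bar v(\lambda_2)<s_0$ and $\Phi(\bar v(\lambda_2))<\Phi(s_0)+\eta/2$.

For small $\varepsilon$ we obtain a neighbourhood $I$ of $s_0$ such that, with probability tending to one, $s(z)\in I$ implies
$$\Phi(s(z))-\eta\le F(z)/n\le\omega(z)/n\le\Phi(s(z))+\eta.$$
Finitely many such neighbourhoods cover any compact subset of $(0,\infty)$. Since $S>0$ almost surely, we conclude that under $\mu_n$,
$$F/n\Rightarrow\Phi(S),\qquad\omega/n\Rightarrow\Phi(S).\tag{11}$$

Define $s_\delta$ by $\mathbb P(S\ge s_\delta)=\delta$. Thus $s_\delta=(1-\delta)/9$ for $K_n$, and $s_\delta=\log(1/\delta)$ for $L_n$. Since $\Phi$ is continuous and non-increasing,
$$\mathbb P(\Phi(S)\le t)<\delta\ \text{ for }t<\Phi(s_\delta),\qquad\mathbb P(\Phi(S)<t)>\delta\ \text{ for }t>\Phi(s_\delta).$$
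Now (11) and (3), with $b=\sqrt n$, give $\frac1n\log N_{\mu_n}(\delta)\to\Phi(s_\delta)$.

Finally, $\Phi(s_{1-\delta})/\Phi(s_\delta)\to\infty$ as $\delta\to0$. So neither sequence has a sharp threshold. ∎

## 4. Proof of Theorem 2

We use the following inequality of Berwald–Borell type.

**Moment inequality** [FGP, Corollary 8]. *Let $r>0$ and let $\nu$ be a $(-1/r)$-concave probability measure. Let $\phi\ge0$ be concave on the convex set $\{\phi>0\}$. Then*
$$p\mapsto\frac1{pB(p,r-p)}\int\phi^p\,d\nu$$
*is log-concave on $(0,r)$.*

A log-concave $\nu$ is $(-1/r)$-concave for every $r$. Differentiating twice and letting $r\to\infty$ gives
$$\frac{d^2}{dp^2}\log\int\phi^p\,d\nu\le(\log\Gamma)''(1+p)\le\frac{\pi^2}6\qquad(p>0).$$
The left side is the variance of $\log\phi$ under the probability measure proportional to $\phi^p\nu$. Write it as half the mean squared difference of two independent copies, and let $p\downarrow0$. If $\phi>0$ almost everywhere, Fatou's lemma gives
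$$\operatorname{Var}_\nu(\log\phi)\le\pi^2/6.\tag{12}$$

For a convex body one can take $\phi=q_\mu^{1/n}$, as in [P1]. For a general log-concave measure no positive power of $q_\mu$ need be concave. We therefore work on the epigraph of $V$.

For $x\in\Omega$ and $t>V(x)$, define
$$\phi(x,t)=\inf_{|\theta|=1}\operatorname{vol}\{y:\ V(y)\le t,\ \langle\theta,y-x\rangle\ge0\}^{1/n}.$$
Set $\phi=0$ elsewhere. On the convex set $\{t>V(x)\}$ this function is positive, because $x$ is interior to $\{V\le t\}$. It is also concave there. Indeed, for fixed $\theta$ the constraints define a convex set of triples $(x,t,y)$, so Brunn–Minkowski applies.

We claim that
$$e^{-t}\phi(x,t)^n\le q_\mu(x)\le2\phi(x,t)^n\qquad\text{if }t\ge V(x)+n.\tag{13}$$
Let $H$ be a half-space with $x\in\partial H$, and put $a(u)=\operatorname{vol}(H\cap\{V\le u\})$. Then
$$\mu(H)=\int_0^\infty e^{-u}a(u)\,du\ge e^{-t}a(t).$$
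For $u\ge t$, a dilation centred at $x$ and the convexity of $V$ give
$$a(u)\le\Big(\frac{u-V(x)}{t-V(x)}\Big)^na(t)\le(u/n)^na(t).$$
Hence $\mu(H)\le(1+n!/n^n)a(t)\le2a(t)$. Taking the infimum over $H$ proves (13).

Let $X\sim\mu$ and $T=V(X)+n+\mathcal E$. The pair $(X,T)$ has the log-concave density $e^{n-t}\mathbf 1_{\{t>V(x)+n\}}$. By (13),
$$|\omega(X)+n\log\phi(X,T)|\le T.$$
So (12) and (4) yield
$$\sqrt{\operatorname{Var}_\mu\omega}\le\frac{\pi n}{\sqrt6}+2n+\frac32\le5n.$$

The function $\log^2$ is increasing and concave on $[e,\infty)$. Hence (6) and (4) give
$$\|\omega-F\|_{L^2(\mu)}\le\log(16e^4n).\tag{14}$$
Consequently, for $n\geq2$,
$$\sqrt{\operatorname{Var}_\mu F}\le\Big(2+\frac\pi{\sqrt6}\Big)n+\frac32+\log(16e^4n)\le8n.$$

If $\mathbb EF/n\to\infty$, then $\mathbb E\omega/n\to\infty$, and $\omega/\mathbb E\omega\to1$ in probability by Chebyshev's inequality. The sharp threshold follows from (3) with $b=n$.

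It remains to estimate $\beta_n$. By [BGP2] and the slicing theorem [KL], every log-concave $\mu$ satisfies $\mathbb E_\mu q_\mu\le e^{-cn}$ for large $n$. Jensen's inequality and (14) give $\mathbb E_\mu F\ge cn/2$ for large $n$. Thus $\beta_n\le C$.

For $K_n$, the variables $F/n$ converge in law by (11) and have bounded variances. Their means are therefore bounded. The limit is not constant, so their variances are bounded away from zero for large $n$. Thus $\beta_n\ge c$. ∎

## 5. Proof of Theorem 3

The slicing theorem of Klartag and Lehec [KL], together with the elementary reverse bound, states that
$$c^n\le\|g\|_\infty\sqrt{\det\operatorname{Cov}(g)}\le C^n$$
for every log-concave probability density $g$ on $\mathbb R^n$. Apply it to $\mu_\xi$, whose density at its barycentre $z$ is $e^{F(z)-V(z)}$. By Fradelizi's inequality,
$$C_0^{-n}e^{2F-2V}\le\det\nabla^2F\le C_0^ne^{2F-2V}\qquad\text{on }\Omega.\tag{15}$$
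The use of this Jacobian goes back to Klartag [K]. It is also combined with slicing in [GP].

Put $B=\{F\le t\}$ and $\kappa=\log(e/p)\ge1$. For $0<\tau\le\frac12$, define
$$g_\tau(y)=\sup\{f(x)^{1-\tau}f(w)^\tau:\ x\in\Omega,\ w\in B,\ y=(1-\tau)x+\tau w\},$$
where the supremum of the empty set is $0$. This function is lower semicontinuous, and $g_\tau\le f$. Let
$$A_\tau=\{y\in\Omega:\ g_\tau(y)>f(y)/e\}.$$
For $\tau>\frac12$, put $A_\tau=\varnothing$.

**Step 1: the complement of $A_\tau$ is small.** We show that for every $\tau>0$,
$$\int_{A_\tau^c}e^{3V/(2n)}\,d\mu\le C\kappa\tau.\tag{16}$$

Let $\alpha=1-3/(2n)\ge1/4$ and $Z=\int f^\alpha$. By (4), $1\le Z\le\alpha^{-n}\le16$. This already proves (16) for $\tau>\frac12$.

Let $\tau\le\frac12$. Since $f\le1$, we have $\int_Bf^\alpha\ge p$. The Prékopa–Leindler inequality gives
$$\int g_\tau^\alpha\ge Z^{1-\tau}p^\tau\ge Z-\tau Z\log(Z/p).$$
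The difference $f^\alpha-g_\tau^\alpha$ is non-negative everywhere, and is at least $(1-e^{-1/4})f^\alpha$ off $A_\tau$. This proves (16).

**Step 2: an exponential moment on $A_\tau$.** We show that for every $\tau>0$,
$$\int_{A_\tau}e^{2F-2V}\,dy\le C^n\tau^{-n}e^{2t}.\tag{17}$$

We may assume $\tau\le\frac12$. Let $y\in A_\tau$. Since $V\ge0$, there are $x\in\Omega$ and $w\in B$ with
$$y=(1-\tau)x+\tau w,\qquad(1-\tau)V(x)\le V(y)+1.$$
Put $\xi=\nabla F(y)$. The domain of $\Lambda$ is convex and contains $0$, so there is $z\in\Omega$ with $\nabla F(z)=\tau\xi$. By the convexity of $F$, and then (5) at the point $y$,
$$\begin{aligned}F(z)&\le F(w)+\tau\langle\xi,z-w\rangle\\&=F(w)+\tau\langle\xi,z-y\rangle+(1-\tau)\langle\xi,x-y\rangle\\&\le t+n+\tau V(z)+(1-\tau)V(x)-V(y)\\&\le t+n+1+\tfrac12V(z).\end{aligned}$$
With $D=\{z\in\Omega:F(z)\le t+n+1+V(z)/2\}$, we have proved
$$\tau\,\nabla F(A_\tau)\subset\nabla F(D).$$
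Take volumes and use (15) on both sides:
$$\tau^nC_0^{-n}\int_{A_\tau}e^{2F-2V}\le C_0^n\int_De^{2F-2V}\le C_0^ne^{2(t+n+1)}\int e^{-V}.$$
Since $\int e^{-V}=1$, this proves (17).

**Step 3: summing over the levels of $V$.** Fix $\tau>0$. For integers $k\ge0$, put
$$R_k=\{kn\le V<(k+1)n\},\qquad\tau_k=4^k\tau.$$
Since $4<e^{3/2}$, (16) gives
$$\sum_k\mu(R_k\setminus A_{\tau_k})\le C\kappa\tau\sum_k(4e^{-3/2})^k\le C'\kappa\tau.$$

Let $E=\{\omega>t+a\}\cap\Omega$. On $E$, Lemma 5 gives $F>t+a-V/8-C_1n$. So on $E\cap R_k$,
$$e^{-V}=e^{2F-2V}e^{V-2F}\le e^{2F-2V}\exp\big(\tfrac54(k+1)n+2C_1n-2t-2a\big).$$
Since $e^{5/4}<4$, (17) gives
$$\sum_k\mu(E\cap R_k\cap A_{\tau_k})\le C^n\tau^{-n}e^{-2a}\sum_k(e^{5/4}/4)^{kn}\le C_2^n\tau^{-n}e^{-2a}.$$

Therefore $\mu(E)\le C'\kappa\tau+C_2^n\tau^{-n}e^{-2a}$. The choice $\tau=C_2e^{-2a/(n+1)}$ gives
$$\mu(\omega>t+a)\le C\kappa\,e^{-2a/(n+1)}.$$
The first inequality of the theorem follows from $F\le\omega$. ∎

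## 6. Proof of Corollary 4

Let $\gamma=2/(n+1)\le2/3$, and suppose that $p=\mu(F\le t)>0$. By (2) and Theorem 3,
$$1-M_\mu(N)\le\int_0^1\mu\Big(\frac{4ne^\omega}N>u\Big)\,du\le C\log(e/p)\Big(\frac{e^t}N\Big)^\gamma.\tag{18}$$
We used that $(4n)^\gamma$ and $\int_0^1u^{-\gamma}du$ are bounded by absolute constants.

For the first assertion, let $N_0=N_\mu(\delta)$ and $t=\log(2N_0/\delta)$. By (3), $p\ge\mu(\omega\le t)\ge\delta/2$. Since $\delta\ge e^{-n}$, we have $(2/\delta)^\gamma\le e^2$. So (18) becomes
$$1-M_\mu(N)\le C\log(1/\delta)\,(N_0/N)^\gamma.$$
The right side is at most $\delta$ once $N/N_0\ge(\frac C\delta\log\frac1\delta)^{(n+1)/2}$. Rounding $N$ up to an integer only changes $C$.

For the second assertion, translate the barycentre to $0$. Then $F(0)=0$ and $V(0)\le n$. Let $V(x)\le2n$ and $y=x/2$. Then $V(y)\le3n/2$. By convexity and (5),
$$F(y)\le\langle\nabla F(y),y\rangle=\langle\nabla F(y),x-y\rangle\le3n.$$
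By (4), $\operatorname{vol}\{V\le2n\}\ge\mu(V\le2n)\ge\frac12$. Hence
$$\mu(F\le3n)\ge2^{-n-1}e^{-3n/2}.$$
Applying (18) with $t=3n$ gives $1-M_\mu(N)\le CnN^{-2/(n+1)}$. ∎
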